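\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\def\Enn{\mathbb{N}}
\def\Zee{\mathbb{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Growth of String Attractors\\ for Morphic and Automatic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_\bx(n)$ be the size of a smallest string attractor for the length-$n$ prefix of a sequence $\bx$. We show that if $\bx$ is morphic, then $\gamma_\bx(n)$ is $\Theta(1)$, $\Theta(\log n)$, or $\Theta(n^{1/d})$ for an integer $d\geq 2$, and that the order of growth is computable. It is bounded exactly when some suffix of $\bx$ is uniformly recurrent.

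For $k$-automatic sequences we also find the leading term: $\gamma_\bx(n)=c\log_k n+O(\sqrt{\log n})$, where $c$ is a computable rational number. The error term is best possible. In particular, $\gamma_\bx$ need not be $k$-regular.
\end{abstract}

\section{Introduction}

A {\it string attractor\/} of a finite word $w$, as defined by Kempa and Prezza \cite{KP}, is a set $S$ of positions such that each nonempty factor of $w$ has an occurrence containing a position of $S$. Positions are numbered from $0$. Thus $\{0,1,2\}$ is a string attractor of {\tt banana}, and it is a smallest one, because the word has three different letters. For an infinite word $\bx$, we let $\gamma_\bx(n)$ be the least size of a string attractor of $\bx[0..n-1]$.

The study of this function was begun by Schaeffer and Shallit \cite{SS}. They proved that it is bounded for linearly recurrent words. Their main asymptotic theorem states that for a $k$-automatic sequence it is $\Theta(1)$ or $\Theta(\log n)$, and that one can decide which. Restivo, Romana, and Sciortino \cite{RRS} obtained the same dichotomy for fixed points of binary morphisms; also see Cassaigne et al.~\cite{CGRRSS}. For fixed points over larger alphabets, they derived an upper bound from the work of Constantinescu and Ilie \cite{CI} on Lempel--Ziv complexity.

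In this paper we first determine the order of $\gamma_\bx(n)$ for {\it every\/} morphic sequence (Theorem~\ref{thm:morphic}). If some suffix of $\bx$ is uniformly recurrent, then it is bounded. Otherwise it is proportional to the number of iterations of the morphism needed to produce $n$ letters, and so is $\Theta(\log n)$ or $\Theta(n^{1/d})$. We give an algorithm that determines the case.

We then return to $k$-automatic sequences and prove that
$$ c\log_k n-O(1)\ \leq\ \gamma_\bx(n)\ \leq\ c\log_k n+O(\sqrt{\log n}) $$
for a computable rational number $c$ (Theorem~\ref{thm:auto}). One might expect the error to be bounded, or $\gamma_\bx$ to be $k$-regular, as many functions attached to automatic sequences are. Both guesses are wrong: we construct an automatic sequence with $\gamma_\bx(n)=7\log_8 n+\Theta(\sqrt{\log n})$ (Theorem~\ref{thm:example}).

Our arguments do not use the dichotomy of \cite{SS}, and they fill a gap in its proof. That proof applies the bound for linearly recurrent words to a suffix that is only known to be recurrent. However, the fixed point of $1\rightarrow 101$, $0\rightarrow 000$ is recurrent and $3$-automatic, and has $\gamma_\bx(n)=\Theta(\log n)$.

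We write $[i..j]=\{i,i+1,\ldots,j\}$. For a nonempty factor $u$ of $\bx$, let $\Cov(u)$ be the set of positions lying in some occurrence of $u$ in $\bx$. A position {\it hits\/} $u$ if it belongs to $\Cov(u)$. If $\bx[0..n-1]$ has $N$ factors, and no position hits more than $C$ of them, then $\gamma_\bx(n)\geq N/C$. Implied constants may depend on $\bx$ and on the morphisms generating it.

\section{Morphic sequences}

A {\it presentation\/} of $\bx$ is a triple $(\varphi,\tau,a)$ with the following properties. The map $\varphi$ is a nonerasing morphism on a finite alphabet $\Gamma$, with $\varphi(a)=au$ and $u$ nonempty. The map $\tau$ is a coding, and $\bx=\tau(\by)$, where
$$\by=\varphi^\omega(a)=a\,u\,\varphi(u)\,\varphi^2(u)\cdots .$$
We assume that all letters of $\Gamma$ occur in $\by$. A sequence is {\it morphic\/} if it has a presentation. Allowing $\varphi$ and $\tau$ to be arbitrary morphisms gives the same infinite sequences, effectively \cite{AS,DurandP}. The $k$-automatic sequences are those with a presentation in which $|\varphi(b)|=k$ for all $b$. Put
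$$\lambda(n)=\min\{j : |\varphi^j(a)|\geq n\}.$$
Replacing $\varphi$ by a power does not change the order of $\lambda$. A suitable computable power is {\it stable}, meaning that for each $b$ the set of letters in $\varphi^j(b)$ is the same for all $j\geq1$.

A letter $b$ is {\it growing\/} if $|\varphi^j(b)|\rightarrow\infty$, and {\it bounded\/} otherwise. The morphism is {\it growing\/} if all letters are. A factor is {\it recurrent\/} if it occurs infinitely often. A sequence is {\it uniformly recurrent\/} if each of its factors occurs in all its sufficiently long factors, and {\it ultimately uniformly recurrent\/} if it has a uniformly recurrent suffix. It is {\it linearly recurrent\/} if, for some $K$, each factor of length $m$ occurs in each factor of length $Km$.

We use the following known results.

\begin{theorem}\label{thm:known}
Let $(\varphi,\tau,a)$ be a presentation of $\bx$.
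\begin{itemize}
\item[(a)] Each letter $b$ has a computable {\em growth type} $(\rho,d)$, with $\rho\geq1$ algebraic and $d\in\Enn$, such that $|\varphi^j(b)|=\Theta(j^d\rho^j)$ \cite{SaSo,DurandU}.
\item[(b)] If $\varphi$ is primitive, then $d=0$ for all letters, and $\bx$ is linearly recurrent \cite{DHS}.
\item[(c)] One can decide whether the factors of $\by$ consisting of bounded letters have bounded length. If so, one can compute a presentation of $\bx$ with a growing morphism. If not, $\by$ contains all powers of some nonempty word \cite{Pansiot,DurandP}.
\item[(d)] One can decide whether $\bx$ is ultimately periodic \cite{DurandP}, and whether $\bx$ is uniformly recurrent \cite{DurandU}.
\item[(e)] Every linearly recurrent sequence ${\bf w}$ has $\gamma_{\bf w}(n)=O(1)$ \cite{SS}.
\end{itemize}
\end{theorem}

The results in (d) were found independently by Mitrofanov. For fixed points, the next bound appears in \cite{RRS}, where it is deduced from \cite{CI}.

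\begin{lemma}\label{lem:upper}
We have $\gamma_\bx(n)=O(\lambda(n))$.
\end{lemma}

\begin{proof}
The equation $\by=\varphi^i(\by)$ cuts $\by$ into blocks $\varphi^i(b)$ of level $i$. For each $i\leq\lambda(n)$ and each letter $b$, take the leftmost block of level $i$ coming from $b$. Mark the first position of each of its sub-blocks of level $i-1$; if $i=0$, mark the block itself. This makes $O(\lambda(n))$ marks.

Consider the leftmost occurrence of a factor of $\bx[0..n-1]$, and the block of least level containing it. This level is at most $\lambda(n)$. The block is the leftmost of its kind, since otherwise there would be an earlier occurrence. By minimality of the level, the occurrence contains a mark. So the marks below $n$ form a string attractor.
\end{proof}

\section{Unbounded gaps}

Say that $\bx$ {\it has unbounded gaps\/} if it has a recurrent factor $v$ such that the distances between consecutive occurrences of $v$ are unbounded. Such a sequence is not ultimately uniformly recurrent.

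If $\bx$ contains all powers of a nonempty word $z$ and is not ultimately periodic, then it has unbounded gaps. Indeed, some word of length $|z|+1$ with different first and last letters is recurrent, and this word occurs in no power of $z$.

The following construction will be used twice. Suppose that a set of letters closed under $\varphi$ is divided into {\it heavy\/} and {\it light\/} letters. Suppose also that the image of a light letter has only light letters, and the image of a heavy letter has at least one heavy letter. A {\it bridge\/} is a word $bsc$ in which $b$ and $c$ are heavy letters and $s$ is a possibly empty word of light letters. Let $\Phi(bsc)$ be the bridge in $\varphi(bsc)$ that runs from the last heavy letter of $\varphi(b)$ to the first heavy letter of $\varphi(c)$. Its interior contains $\varphi(s)$, so $\Phi$ does not decrease length.

\begin{lemma}\label{lem:gaps}
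If $\bx$ has unbounded gaps, then $\gamma_\bx(n)=\Omega(\lambda(n))$.
\end{lemma}

\begin{proof}
Let $v$ be as in the definition, and let $m=|v|$. Consider the intervals going from the start of an occurrence of $v$ to the end of the next one. A position lies in at most $m+1$ of them. Moreover, every occurrence of the word on such an interval is again such an interval. So it is enough to show that the distances between consecutive occurrences of $v$ starting in the first $|\varphi^j(a)|$ positions take $\Omega(j)$ values.

We first reduce to $m=1$. The sequence of length-$m$ windows of $\by$ is a fixed point of the morphism that sends a window $w$ to the first $|\varphi(w[0])|$ windows of $\varphi(w)$. The iterates of this morphism on the first window have lengths $|\varphi^j(a)|$. So we may assume that some letters of $\Gamma$ are marked, and that the distances in question are those between consecutive marked letters of $\by$.

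Take $\varphi$ stable, and call $b$ heavy if $\varphi(b)$ contains a marked letter. By stability, $b$ is heavy if and only if $\varphi(b)$ contains a heavy letter, so bridges are defined. Two consecutive marked letters of $\by=\varphi(\by)$ either lie in the image of one letter, or lie in the images of the two ends of a bridge $\beta$ of $\by$. In the second case their distance is $|\Phi(\beta)|+O(1)$, and every bridge of $\by$ gives such a pair. Hence $\by$ has arbitrarily long bridges.

An occurrence of a bridge in $\by=\varphi(\by)$ either lies in the image of one letter, or is obtained by $\Phi$ from an occurrence of a bridge that ends earlier. So all bridges of $\by$ lie in the $\Phi$-orbits of finitely many bridges. Therefore $|\Phi^i(\beta)|\rightarrow\infty$ for some bridge $\beta$ of $\by$.

Suppose that $|\Phi^i(\beta)|$ stayed constant for $|\Gamma|^2$ consecutive steps. The pair of end letters evolves deterministically, so it would have gone around a cycle without adding any interior letter. Each interior letter would have had a one-letter image for $|\Gamma|$ steps, and hence forever. The length would then never increase again, a contradiction.

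So the length increases at least once in every $|\Gamma|^2$ steps. As $\Phi^i(\beta)$ occurs in $\varphi^{i+O(1)}(a)$, we get $\Omega(j)$ different distances in $\varphi^j(a)$.
\end{proof}

\section{Bounded gaps}\label{sec:bounded}

Throughout this section $\varphi$ is growing and stable, and $|\varphi(b)|\geq2$ for all $b$. Let $\Gamma_\infty$ be the set of letters of $\varphi(u)$. It is closed under $\varphi$, and consists of the recurrent letters of $\by$. Put
$$\by'=\varphi(u)\varphi^2(u)\cdots .$$
Then $\tau\varphi^i(\by')$ is the suffix of $\bx$ starting at position $|\varphi^{i+1}(a)|$.

Choose a minimal nonempty set $\Gamma_0\subseteq\Gamma_\infty$ closed under $\varphi$. By stability, $\varphi$ is primitive on $\Gamma_0$. Let $L_0$ be the set of factors of the words $\varphi^j(b)$ with $b\in\Gamma_0$, and let $\cY=\tau(L_0)$. All words of $\cY$ are recurrent in $\bx$. By Theorem~\ref{thm:known}(b), there is a constant $K>1$ such that
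\begin{equation}\label{eq:lr}
\text{each word of length $m$ in $\cY$ occurs in each word of length $Km$ in $\cY$.}
\end{equation}
In particular, a sequence whose factors all lie in $\cY$ is linearly recurrent. Also,
\begin{equation}\label{eq:rec}
\text{if $\bx$ does not have unbounded gaps, then $\cY$ is its set of recurrent factors,}
\end{equation}
because each recurrent factor then occurs in all sufficiently long words of $\cY$.

We assume in this section that $\cY$ is {\it aperiodic}, that is, not the set of factors of a periodic sequence. Then $\cY$ has more than $q$ words of each length $q$, while a word of period $q$ has at most $q$ factors of length $q$. So \eqref{eq:lr} shows that every period of a word $w\in\cY$ exceeds $|w|/K$. Consequently
\begin{equation}\label{eq:sep}
\text{two occurrences of $w\in\cY$, in any word, start more than $|w|/K$ apart.}
\end{equation}

Let $(\rho,d)$ be the lexicographically largest growth type in $\Gamma_\infty$; here $\rho>1$. Call a letter of $\Gamma_\infty$ {\it fast\/} if it has this type, and {\it slow\/} otherwise. The words used in the next proof are adapted from Durand's proof \cite{DurandU} that a growing presentation of an aperiodic uniformly recurrent sequence has only one growth type.

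\begin{lemma}\label{lem:slow}
Suppose that $\bx$ does not have unbounded gaps, and that there is a slow letter. Then $\gamma_\bx(n)=\Omega(\log n)$.
\end{lemma}

\begin{proof}
Take the fast letters as heavy and the slow letters as light. Put
$$\sigma(j)=\sum_{i\leq j}\ \max_{e\text{ slow}}|\varphi^i(e)|.$$
Then $\sigma(j)=o(j^d\rho^j)$. If $d=0$, then $\sigma(j)=O(\rho_1^j)$ for some $1<\rho_1<\rho$.

Both kinds of letters are recurrent, so $\by'$ contains a bridge $bsc$ with $s$ nonempty. We claim that if $d\geq1$, this bridge can be chosen recurrent. In that case the image of each fast letter $e$ contains a slow letter. Otherwise the letters of $\varphi(e)$ would include a primitive subalphabet of fast letters, forcing $d=0$. Also, some $\varphi^j(e)$ has at least three fast letters, since otherwise $|\varphi^j(e)|=O(\sigma(j))$. So the recurrent word $\varphi^{j+1}(e)$ has a slow letter between two fast ones, proving the claim.

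Replace the bridge by one of its iterates under $\Phi$, and $\varphi$ by a power, so that $\Phi$ fixes the end letters. Write $\Phi^j(bsc)=bs_jc$. The lengths $|s_j|$ are strictly increasing and are $O(\sigma(j))$. We have
$$\varphi^j(bsc)=P_js_jQ_j,$$
where $P_j$ is the prefix of $\varphi^j(b)$ ending at its last fast letter, and $Q_j$ is the suffix of $\varphi^j(c)$ beginning at its first fast letter. Both have length $\Theta(j^d\rho^j)$, since only $O(\sigma(j))$ letters have been removed. As the end letters are fixed, $P_j$ is a suffix of $P_{j+1}$, and $Q_j$ is a prefix of $Q_{j+1}$.

Fix a large $i$, and let $m=\min(|P_i|,|Q_i|)$. Let $U$ be the length-$m$ suffix of $\tau(P_i)$, and $V$ the length-$m$ prefix of $\tau(Q_i)$. These words are recurrent, so they lie in $\cY$ by \eqref{eq:rec}. Consider the factors
$$w_j=U\,\tau(s_j)\,V,\qquad j\in J_i:=\{j\geq i : |s_j|\leq m\}.$$
They have distinct lengths, all at most $3m$. By \eqref{eq:sep}, a word of length $O(m)$ has $O(1)$ occurrences of $U$ and of $V$. Hence it contains only $O(1)$ of the words $w_j$.

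Suppose $d\geq1$. Then all the $w_j$ are recurrent, so by \eqref{eq:rec} and \eqref{eq:lr} they all occur in a single word of length $3Km$. This is impossible for large $i$, because the bound on $\sigma$ gives $|J_i|\rightarrow\infty$.

So $d=0$. Then there is an $\eta>0$ such that, for large $i$, the set $J_i$ contains all integers between $i$ and $(1+\eta)i$. The corresponding $\Omega(i)$ words $w_j$ occur in a prefix of $\bx$ of length $2^{O(i)}$. Those hit by a given position lie in a window of length $6m$, so there are $O(1)$ of them. The lemma follows.
\end{proof}

It remains to treat the case in which all letters of $\Gamma_\infty$ are fast. Then $d=0$, as $\Gamma_0$ is primitive. Define
$$\cL_i=\{w\in\Gamma_\infty^+ : \tau\varphi^i(w)\in\cY\}.$$
The next lemma is a finiteness statement in the spirit of Durand's theorem on derived sequences \cite{DurandU}.

\begin{lemma}\label{lem:periodic}
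If there is no slow letter, then one can compute $i_0\geq0$ and $P\geq1$ such that $\cL_{i+P}=\cL_i$ for all $i\geq i_0$.
\end{lemma}

\begin{proof}
Fix $i$ and put $\theta=\tau\varphi^i$. Note that $\cY$ is the set of factors of $\theta(L_0)$. Let $h$ be the least integer such that $(h-1)|\theta(b')|\geq|\theta(b)|$ for all $b,b'\in\Gamma_\infty$. All these lengths are $\Theta(\rho^i)$, so $h$ is bounded independently of $i$.

Define a graph $G_i$ as follows. Its vertices are the triples $(b,z,o)$ such that $b\in\Gamma_\infty$, the word $z\in L_0$ has length $h$, and $\theta(b)$ occurs in $\theta(z)$ at the position $o<|\theta(z[0])|$. The label of this vertex is $(b,z)$. For $0\leq r<h$, there is an edge labeled $r$ from $(b,z,o)$ to $(b',z',o')$ when
$$o+|\theta(b)|=|\theta(z[0..r-1])|+o'.$$

A word $b_1\cdots b_m$ lies in $\cL_i$ if and only if the following holds: there are a word $v\in L_0$ and a path with vertex labels $(b_1,z_1),\ldots,(b_m,z_m)$ and edge labels $r_1,\ldots,r_{m-1}$, such that each $z_l$ occurs in $v$ at position $r_1+\cdots+r_{l-1}$. Indeed, given such a path, the edge condition says that the words $\theta(b_l)$ occur one after another in $\theta(v)$. Conversely, suppose $\theta(b_1\cdots b_m)$ occurs in $\theta(v)$, starting in the first block. Extend $v$ to the right in $L_0$ as needed. Recording the block and the offset at which each $\theta(b_l)$ starts gives the path.

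Thus $\cL_i$ depends only on the isomorphism type of the labeled graph $G_i$. By \eqref{eq:sep}, there are $O(1)$ offsets $o$ for each pair $(b,z)$, so there are finitely many types. The graphs are computable, and we search until two of them, $G_{i_0}$ and $G_{i_0+P}$, are isomorphic. The conclusion follows from $\cL_{i+1}=\varphi^{-1}(\cL_i)$, where $\varphi$ is restricted to $\Gamma_\infty$.
\end{proof}

\begin{lemma}\label{lem:fast}
Suppose that $\bx$ does not have unbounded gaps, and that there is no slow letter. If $\tau\varphi^{i_0}(\by')$ has a factor outside $\cY$, then $\gamma_\bx(n)=\Omega(\log n)$.
\end{lemma}

\begin{proof}
We first find a constant $C$ such that
\begin{equation}\label{eq:late}
\text{a factor of length $m$ that occurs at a position $\geq Cm$ lies in $\cY$.}
\end{equation}
Choose $N$ such that all length-$2$ factors of $\by$ starting at positions $\geq N$ are recurrent. Let $l$ be least such that $|\varphi^l(b)|\geq m$ for all $b\in\Gamma_\infty$. Then $|\varphi^l(\by[0..N-1])|=O(\rho^l)=O(m)$. A factor of length $m$ that starts beyond this prefix lies in $\tau\varphi^l(bc)$ for a recurrent word $bc$. It is therefore recurrent, and \eqref{eq:rec} applies.

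By hypothesis, some prefix $w$ of $\by'$ is not in $\cL_{i_0}$. By Lemma~\ref{lem:periodic}, we have $\tau\varphi^i(w)\notin\cY$ for all $i\in I:=i_0+P\Enn$. For $i\in I$, let $f_i$ be a shortest factor of $\tau\varphi^i(w)$ outside $\cY$. It has an occurrence within $[c_1\rho^i,c_2\rho^i]$, where $c_1$ and $c_2$ are positive constants. By \eqref{eq:late} we get $|f_i|>c_1\rho^i/C$, and every occurrence of $f_i$ ends before $(C+1)|f_i|=O(\rho^i)$.

Choose a multiple $h$ of $P$ with $c_2\rho^{-h}<c_1/(2C)$, and let $i\in I$ be large. An occurrence of $f_i$ starting before $c_1\rho^{i-h}$ would properly contain the above occurrence of $f_{i-h}$. This contradicts the minimality of $f_i$. Hence
$$\Cov(f_i)\subseteq[c_3\rho^i,c_4\rho^i]$$
for positive constants $c_3$ and $c_4$. A position thus hits $O(1)$ of the $f_i$, and $\Omega(\log n)$ of them occur in $\bx[0..n-1]$.
\end{proof}

\section{The possible growth rates}

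We can now give the classification.

\begin{theorem}\label{thm:morphic}
Let $\bx$ be a morphic sequence with presentation $(\varphi,\tau,a)$.
\begin{itemize}
\item[(a)] If $\bx$ is ultimately uniformly recurrent, then $\gamma_\bx(n)=\Theta(1)$.
\item[(b)] Otherwise $\gamma_\bx(n)=\Theta(\lambda(n))$. This is $\Theta(\log n)$ if $|\varphi^j(a)|$ grows exponentially. It is $\Theta(n^{1/d})$ if $|\varphi^j(a)|=\Theta(j^d)$, and then $d\geq2$.
\item[(c)] Given the presentation, one can decide which case holds, and compute $d$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\bx=vz^\omega$ is ultimately periodic, then the first $|vz|$ positions give a string attractor for every prefix. This covers the case $|\varphi^j(a)|=\Theta(j)$, since then the words $\varphi^j(u)$ have bounded length and repeat periodically. Assume from now on that $\bx$ is not ultimately periodic.

If $\bx$ has unbounded gaps, then it is not ultimately uniformly recurrent, and Lemmas~\ref{lem:upper} and \ref{lem:gaps} give (b).

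Suppose it does not. Then $\bx$ does not contain all powers of any nonempty word. By Theorem~\ref{thm:known}(c), the factors of $\by$ consisting of bounded letters have bounded length. So for some $m$, the word $\varphi^m(b)$ has at least two growing letters whenever $b$ is growing. It follows that $\lambda(n)=\Theta(\log n)$. We now pass to a growing presentation and use Section~\ref{sec:bounded}. The language $\cY$ is aperiodic, again because $\bx$ does not contain all powers of a word.

If $\bx$ has a uniformly recurrent suffix, then this suffix is linearly recurrent by \eqref{eq:rec} and \eqref{eq:lr}. Apply Theorem~\ref{thm:known}(e) to the suffix, and add the finitely many positions preceding it. This proves (a).

If $\bx$ has no such suffix, then every suffix has a factor outside $\cY$. Lemma~\ref{lem:slow} or Lemma~\ref{lem:fast} gives $\gamma_\bx(n)=\Omega(\log n)$. With Lemma~\ref{lem:upper}, this proves (b).

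For (c), by Theorem~\ref{thm:known}(a) it suffices to decide whether $\bx$ is ultimately uniformly recurrent. We proceed as follows.
\begin{enumerate}
\item If $\bx$ is ultimately periodic, answer yes.
\item If $\by$ has arbitrarily long factors consisting of bounded letters, then $\bx$ has unbounded gaps; answer no. Otherwise compute a growing presentation as in Section~\ref{sec:bounded}.
\item Test whether $\cY$ is aperiodic, by applying Theorem~\ref{thm:known}(d) to the coding of a fixed point over $\Gamma_0$ of a power of $\varphi$. If it is not, then $\bx$ has unbounded gaps; answer no.
\item If there is a slow letter, answer no. Indeed, $\gamma_\bx$ is then unbounded by Lemma~\ref{lem:gaps} or Lemma~\ref{lem:slow}, so (a) rules out a uniformly recurrent suffix.
\item Compute $i_0$ by Lemma~\ref{lem:periodic}. Answer yes if and only if the suffix $\tau\varphi^{i_0}(\by')$ is uniformly recurrent. This suffix is effectively morphic, so Theorem~\ref{thm:known}(d) applies.
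\end{enumerate}
To justify the last step, suppose that $\bx$ is ultimately uniformly recurrent. By \eqref{eq:rec}, all prefixes of $\by'$ lie in $\cL_i$ for all large $i$, and hence in $\cL_{i_0}$. So all factors of $\tau\varphi^{i_0}(\by')$ lie in $\cY$, and this suffix is uniformly recurrent.
\end{proof}

All the rates occur. The Thue--Morse sequence gives $\Theta(1)$, and the characteristic sequence of the powers of $2$ gives $\Theta(\log n)$. For $d\geq2$, take the morphism with $a_0\rightarrow a_0$ and $a_i\rightarrow a_ia_{i-1}$ for $1\leq i\leq d$. Its fixed point starting with $a_d$ has unbounded gaps, and gives $\Theta(n^{1/d})$.

\section{Back to automatic sequences}

In this section $\bx$ is $k$-automatic. There is an integer $A$ such that every factor of length $m$ occurs in $\bx[0..Am-1]$. To see this, take a $k$-uniform presentation. A factor of length at most $k^t$ lies in $\tau\varphi^t(bc)$ for one of the finitely many length-$2$ factors $bc$ of $\by$.

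It is convenient to allow positions anywhere in the infinite word. Let $F(j)$ be the least size of a subset of $\Enn$ that hits all factors of $\bx$ of length less than $k^j$.

\begin{lemma}\label{lem:F}
We have $\gamma_\bx(n)=F(\lfloor\log_k n\rfloor)+O(1)$.
\end{lemma}

\begin{proof}
The multiples of $k^j$ below $Ak^{j+1}$ hit all factors with length in $[k^j,k^{j+1})$. So $F(j)\leq F(j+1)\leq F(j)+Ak$.

Fix $s$ with $k^s\geq2A$, and put $j=\lfloor\log_k n\rfloor-s$, for large $n$. All factors of length at most $2k^j$ occur in $\bx[0..n-1]$, so $F(j)\leq\gamma_\bx(n)$. Conversely, take a set realizing $F(j)$. For each of its points $p$, the factor on the positions at distance less than $k^j$ from $p$ occurs in $\bx[0..n-1]$. Replace $p$ by the corresponding position of that occurrence. Adding the $O(1)$ multiples of $k^j$ below $n$ gives a string attractor of $\bx[0..n-1]$.
\end{proof}

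Most factors are hit as soon as certain others are. Inclusion-minimal sets $\Cov(u)$ were used by Faro, Marino, and Pavone \cite{FMP} for the finite Thue--Morse words. We need a version that works one scale at a time.

\begin{definition}
A factor $u$ has {\it level\/} $t$ if $k^t\leq|u|<k^{t+1}$. Order the factors by length, and those of equal length by first occurrence. A factor $u$ of level $t$ is {\it essential\/} if $\Cov(u)$ is inclusion-minimal among the sets $\Cov(u')$ with $u'$ of level at most $t$, and $u$ is the first factor with this set.
\end{definition}

For each factor $u$ of level at most $t$, there is an essential factor $u'$ of level at most $t$ with $\Cov(u')\subseteq\Cov(u)$. So $F(j)$ is the least size of a set hitting all essential factors of level less than $j$.

The next proof counts maximal repeats at a single scale; compare Pape-Lange \cite{PL}.

\begin{lemma}\label{lem:few}
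The number of essential factors of level $t$ is bounded independently of $t$.
\end{lemma}

\begin{proof}
Let $t$ be large, and put $h=\lfloor k^t/5\rfloor$ and $M=Ak^{t+1}$, so that $M=O(h)$. Regard $\bx[-1]$ as a new letter. A {\it run\/} is a maximal interval of length at least $3h$, possibly infinite, on which $\bx$ has a period at most $h$. By the theorem of Fine and Wilf, distinct runs share fewer than $2h$ positions. Hence $O(1)$ runs start before $M$.

Let $u=awb$ be essential of level $t$, where $a$ and $b$ are letters. Then $|w|\geq4h$. Neither $\Cov(aw)$ nor $\Cov(wb)$ is contained in $\Cov(u)$. So there are letters $b'\neq b$ and $a'\neq a$ such that $awb'$ and $a'wb$ both occur in $\bx[-1..M-1]$. Let $i$ and $i'$ be the starting positions of $w$ in these two occurrences. Each $w$ gives $O(1)$ words $u$.

\smallskip
{\it Case 1: $w$ has no period at most $h$.} Choose a multiple $m$ of $h$ with $[m..m+3h-1]\subseteq[i..i+|w|-1]$. There are $O(1)$ possibilities for $m$. The numbers $m$ and $\delta=i'-i$ determine $w$, because $w$ occupies the maximal interval around $m$ on which $\bx[p]=\bx[p+\delta]$.

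The word $z=\bx[m..m+3h-1]$ also occurs at $m+\delta<M$. If $z$ has no period at most $h$, then its occurrences are more than $h$ apart, leaving $O(1)$ choices for $\delta$. Otherwise the two occurrences of $z$ lie in runs. The period of $z$ breaks inside $w$, at the same offset in both occurrences of $w$. So $\delta$ is the difference between the left ends, or between the right ends, of these two runs. Again there are $O(1)$ choices.

\smallskip
{\it Case 2: $w$ has least period $q\leq h$.} On each side of $w$, exactly one letter continues this period. If $a$ or $b$ fails to do so, then in one of $awb$, $awb'$, $a'wb$ both outer letters fail. In that case $w$ fills a run starting before $M$, and there are $O(1)$ choices for $w$.

Otherwise $u$ has period $q$, while $a'$ and $b'$ break it. So $w$ is a suffix of the run at $i$ and a prefix of the run at $i'$. Suppose that two essential factors $u_1=aw_1b$ and $u_2=aw_2b$ of level $t$, with $|w_1|<|w_2|$, give the same ordered pair of runs. (The runs determine $a$ and $b$.) Then $w_1$ is both a prefix and a suffix of $w_2$. Its length-$q$ prefix is primitive, so $q$ divides $|w_2|-|w_1|$. It follows that $u_2$ is covered by occurrences of $u_1$, and $\Cov(u_2)\subseteq\Cov(u_1)$. As $u_1$ is essential, these sets are equal. But then $u_2$ is not essential. So each pair of runs gives at most one essential factor.
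\end{proof}

Let $B$ be a bound as in Lemma~\ref{lem:few}, and let $R=[1..B]$. For a position $p$, let $H_t(p)$ be the set of $r\in R$ such that $p$ hits the $r$-th essential factor of level $t$, or there is no such factor. Define a language over the alphabet $2^R$ by
$$\cK=\{H_0(p)H_1(p)\cdots H_{j-1}(p) : p,j\in\Enn\}.$$
Then $F(j)$ is the least number of words of length $j$ in $\cK$ whose letterwise union is $RR\cdots R$.

\begin{lemma}\label{lem:regular}
The language $\cK$ is regular, and an automaton for it can be computed.
\end{lemma}

\begin{proof}
We use the B\"uchi--Bruy\`ere theorem \cite{BHMV}: a relation defined by a first-order formula from addition and $k$-automatic relations is effectively $k$-automatic, and sentences of this kind are decidable.

Represent a factor by a starting position and a length. Equality of factors, membership in $\Cov(u)$, and being essential of level $t$ are first-order properties, with $t$ represented by $k^t$. We can therefore find a valid $B$ by testing $B=1,2,\ldots$ in turn. Furthermore, for each $r$ the condition $r\in H_t(p)$ is first-order in $p$ and $k^t$.

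Now consider the tuples $(k^j,n_1,\ldots,n_B)$ with all $n_r<k^j$ for which some $p$ has the following property: for all $t<j$ and all $r$, the digit of $n_r$ at $k^t$ is $1$ if $r\in H_t(p)$, and $0$ otherwise. This set is first-order definable. Reading its elements from the least significant digit gives $\cK$.
\end{proof}

\section{The leading constant}

We are left with a problem about finite automata.

\begin{lemma}\label{lem:cover}
Let $R$ be a finite set. Let $\cK$ be a regular language over $2^R$ that is closed under prefixes, and in which every word can be extended by a letter. Suppose that for each $j$ the word $RR\cdots R$ of length $j$ is a letterwise union of words of $\cK$, and let $F(j)$ be the least number of words needed. Then there is a computable rational number $c\geq0$ such that
$$cj-O(1)\leq F(j)\leq cj+O(\sqrt j).$$
\end{lemma}

\begin{proof}
{\it Step 1: normalization.} Take an automaton for $\cK$ in which all states are accepting and have an outgoing edge. Some power of its Boolean adjacency matrix, say the $P$-th, is idempotent. Group the letters into blocks of length $P$, replacing $R$ by $R\times[0..P-1]$. As $F(j)\leq F(j+1)\leq F(j)+|R|$, it suffices to treat the new automaton and divide its constant by $P$. So we may assume that two states joined by a path of some positive length are joined by paths of all positive lengths.

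Keep only the states reachable from the initial state by an edge, and let $N$ be their number. Each has a predecessor and a successor among them. The labels of paths in this graph are the nonempty words of $\cK$ with the first letter removed. Consider bi-infinite paths, with edges indexed by times in $\Zee$. Such a path {\it covers\/} $(r,t)$ if the label of its edge at time $t$ contains $r$. Up to $O(1)$, the number $F(j)$ is the least number of paths covering $R\times[0..j-1]$. Any single pair $(r,t)$ can be covered.

An edge on a cycle lies on a closed walk of length $2$, so two paths cover its label at all times. Deleting from $R$ the elements of all such labels changes $F$ by $O(1)$. So we may assume that edges on cycles have empty labels.

\smallskip
{\it Step 2: tiles and chains.} Call a state {\it looping\/} if it has a loop. Every state on a cycle is looping, so a path visits each other state at most once. A {\it tile\/} is a finite path whose end states are looping and lie in different strongly connected components, and whose inner states are not looping. A {\it chain\/} is a nonempty sequence of tiles in which each tile starts in the component where the previous one ends. Tiles have length at most $N$. A chain has fewer than $N$ tiles, all different.

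Cutting a bi-infinite path at its looping states, we see that it consists of edges with empty labels together with the tiles of at most one chain. Conversely, place the tiles of a chain in order at any times, leaving at least one free time unit between consecutive tiles. By Step 1, some bi-infinite path passes through the tiles at exactly these times.

\smallskip
{\it Step 3: a linear program.} A {\it schedule\/} specifies, for each time $s$, a set $X_s$ of tiles starting at $s$. Whether these tiles cover $R\times\{t\}$ depends only on $(X_{t-N},\ldots,X_t)$. Let $G$ be the finite graph whose vertices are the $N$-tuples of sets of tiles, and whose edges are the $(N+1)$-tuples for which the answer is yes. Each edge goes from its first $N$ entries to its last $N$ entries. Write $X(e)$ for the last entry of the edge $e$.

Take variables $y_C\geq0$ for the chains $C$, and $z_e\geq0$ for the edges $e$ of $G$. Let $c$ be the minimum of $\sum_C y_C$ subject to the following conditions: $z$ is a circulation (inflow equals outflow at each vertex), $\sum_e z_e=1$, and
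\begin{equation}\label{eq:lp}
\sum_{e\,:\,T\in X(e)}z_e\ \leq\ \sum_{C\ni T}y_C\qquad\text{for every tile $T$.}
\end{equation}
The program is feasible, because starting all tiles at all times gives a loop of $G$. So $c$ is rational and computable, and is attained by a rational solution.

\smallskip
{\it Step 4: the lower bound.} Suppose that some paths cover $R\times[0..j-1]$, and let $y_C$ of them have chain $C$. Their tiles form a schedule, which gives a walk of length $j$ in $G$. After deleting $O(1)$ edges, this walk is a union of cycles of total length $j'=j-O(1)$. Let $z_e$ count the uses of $e$ in these cycles. Then \eqref{eq:lp} holds, and $(y/j',z/j')$ is feasible. So there are at least $cj'$ paths.

\smallskip
{\it Step 5: the upper bound.} Multiply an optimal solution by an integer $D$ to clear denominators. Now $z$ is a sum of cycles of total length $D$, and $\sum_C y_C=cD$. Let $j$ be large and $m=\lceil\sqrt j\rceil$. Divide time into windows of length $mD$.

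In each window, go through the cycles one after another, repeating each $m$ times, and take the sets $X(e)$ as the schedule. Discard the tiles starting in the last $N$ time units of the window. The remaining tiles cover $R\times\{t\}$ at all times $t$ in the window, except possibly the last $N$ and the first $N$ after a new cycle is begun. By \eqref{eq:lp}, a tile $T$ is used at most $m\sum_{C\ni T}y_C$ times in each window.

For each integer $\ell$ and each chain $C=(T_1,\ldots,T_g)$, take $my_C$ paths that are to pass through $T_i$ during window $\ell+i$, for $1\leq i\leq g$. In each window, exactly $m\sum_{C\ni T}y_C$ paths are to pass through $T$. We can therefore assign a different path to each scheduled copy of $T$. Any remaining paths pass through $T$ at the start of the window. By Step 2, all these paths exist.

The interval $[0..j-1]$ meets $W=\lceil j/(mD)\rceil$ windows, so at most $W+N$ values of $\ell$ are needed. We use one further path for each of the $O(W)$ pairs still uncovered. The total is at most
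$$(W+N)\,mcD+O(W)=cj+O(m+j/m)=cj+O(\sqrt j).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:auto}
Let $\bx$ be a $k$-automatic sequence.
\begin{itemize}
\item[(a)] There is a rational number $c\geq0$, computable from an automaton for $\bx$, such that
$$c\log_k n-O(1)\leq\gamma_\bx(n)\leq c\log_k n+O(\sqrt{\log n}).$$
\item[(b)] We have $c=0$ if and only if $\bx$ is ultimately uniformly recurrent, and in that case $\gamma_\bx$ is bounded.
\item[(c)] For each $k\geq2$, every nonnegative rational number occurs as $c$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:F}, \ref{lem:regular}, and \ref{lem:cover}. Part (b) follows from (a) and Theorem~\ref{thm:morphic}, applied to a $k$-uniform presentation.

For (c), let $c=p/q>0$. Choose $m$ such that $K=k^{qm}$ exceeds $N=pm$. For each $t\geq1$, cut $[K^t,K^{t+1})$ into $N$ intervals starting at $K^t,2K^t,\ldots,NK^t$. Fill the $r$-th interval with $r0\cdots0\#$, and put zeros in the first $K$ positions. This sequence is $K$-automatic, and hence $k$-automatic. The word on each interval occurs only once, so it needs a point of its own. Every factor containing no whole interval is a factor of a word $0^i\#r0^l$, and $O(1)$ points hit all such factors up to any given length. By Lemma~\ref{lem:F}, we get $\gamma_\bx(n)=N\log_K n+O(1)=c\log_k n+O(1)$.
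\end{proof}

\section{The error term}

The square root in Lemma~\ref{lem:cover} comes from balancing two costs: changing from one cycle to another, and staying with one cycle for too long. We now build a sequence for which both costs must be paid.

The alphabet consists of $0,1,\ldots,7$, the symbol $\#$, and the {\it markers\/} $\mathtt{A},\mathtt{B},\mathtt{C},\mathtt{D},\mathtt{E},\mathtt{P},\mathtt{Q}$. For $t\geq0$, define words of zeros by
$$g_{2t}=0^{8^t-1},\qquad g_{2t+1}=0^{2\cdot8^t-1},\qquad f_{2t}=0^{37\cdot8^t},\qquad f_{2t+1}=0^{10\cdot8^t}.$$
For $s\geq0$, define the {\it block}
$$M_s=\mathtt{A}\,f_s\,\mathtt{B}\,g_s\,\mathtt{P}\,g_s\,\mathtt{Q}\,g_s\,\mathtt{C}\,g_{s+1}\,\mathtt{P}\,g_{s+1}\,\mathtt{Q}\,g_{s+1}\,\mathtt{D}\,g_{s+1}\,\mathtt{E}.$$
For $i\in\{0,1\}$, we say that $M_{2t+i}$ has {\it rank\/} $t$ and belongs to {\it family\/} $i$. Its length is $48\cdot8^t+2$. Next put
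$$Z^i_0=0^6,\qquad Z^i_{t+1}=Z^i_t\,M_{2t+i}\,Z^i_t,$$
so that $|Z^i_t|=8^{t+1}-2$. Finally, for $m=7t+r-1$ with $1\leq r\leq7$, put $i=m\bmod2$ and
$$W_m=r\,Z^i_t\,\#.$$
We say that $W_m$ has rank $t$ and belongs to family $i$. It contains exactly the blocks of its own family that have smaller rank. Our sequence is
$${\bf e}=0^8\,W_0W_1W_2\cdots.$$

The word $W_{7t+r-1}$ occupies the positions from $r8^{t+1}$ to $(r+1)8^{t+1}-1$. Its family is determined by $r$ and the parity of $t$. Within it, a marker of a block of rank $t'$ has a base-$8$ offset consisting of a word in $\{0,7\}^*$ followed by a suffix. This suffix is $07^{t'+1}$ for $\mathtt{A}$, and $70^{t'+1}$ for $\mathtt{E}$. For the other markers it is two digits, depending only on the family and the place of the marker in the block, followed by $0^{t'}$. All offsets of these forms with $t+1$ digits occur. So the positions of each letter form a regular set in base $8$. Thus ${\bf e}$ is $8$-automatic, and hence also $2$-automatic.

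A {\it link\/} of $M_s$ is a factor going from one of its markers to the next, both included. The link $\mathtt{P}g_s\mathtt{Q}$ is {\it shared\/}: it occurs in ${\bf e}$ only in the copies of $M_s$ and $M_{s-1}$, in both cases inside $g_s\mathtt{P}g_s\mathtt{Q}g_s$. The other six links of $M_s$ are {\it private\/}: each occurs only at its own place in the copies of $M_s$. Each $W_m$ occurs exactly once.

Here is the idea. Each block needs three points, and the shared links force at least every second block to take a fourth. The cheapest choice gives all the fourth points to one family. But each $W_m$ also needs a point, and the $W_m$ are divided evenly between the families. To use the same points for both purposes, we must keep changing the family that receives the fourth points.

\begin{theorem}\label{thm:example}
We have $\gamma_{\bf e}(n)=7\log_8n+\Theta(\sqrt{\log n})$.
\end{theorem}

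\begin{proof}
By Lemma~\ref{lem:F} with $k=8$, it suffices to prove $F(j)=7j+\Theta(\sqrt j)$.

\smallskip
{\it Lower bound.} Let $S$ hit all factors of length less than $8^{j+2}$. These include the links of $M_s$ for $s<2j$, and the words $W_m$ of rank at most $j$. For $s<2j$, let $3+\epsilon_s$ be the number of points of $S$ in copies of $M_s$. Copies of different blocks are disjoint.

The private links from $\mathtt{A}$ to $\mathtt{B}$, from $\mathtt{Q}$ to $\mathtt{C}$, and from $\mathtt{D}$ to $\mathtt{E}$ are disjoint, so $\epsilon_s\geq0$. If $\epsilon_s=0$, one point must hit both links containing $\mathtt{C}$. That point is at a $\mathtt{C}$, and so none of the three points hits a shared link. Therefore
$$\epsilon_{s-1}+\epsilon_s\geq1\qquad(1\leq s<2j).$$
Let $U$ be the number of the remaining points of $S$, and put
$$E=\sum_{t<j}(\epsilon_{2t}+\epsilon_{2t+1}-1)\geq0,\qquad \Delta=|S|-7j=U+E.$$
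For $0\leq T\leq j$, define
$$D_i(T)=\sum_{t<T}\left(\epsilon_{2t+i}-\tfrac12\right).$$

Family $i$ has at least $7T/2$ words $W_m$ of rank at most $T$, and each contains a point of $S$. These words contain only blocks of family $i$ and rank less than $T$. Hence $7T/2\leq U+7T/2+D_i(T)$, that is, $D_i(T)\geq-U$. We also have $D_0(T)+D_1(T)\leq E$. It follows that $|D_0(T)|\leq\Delta$.

On the other hand, $\sum_{1\leq s<2j}(\epsilon_{s-1}+\epsilon_s-1)\leq2E+1$. So $[0..2j-1]$ can be cut into at most $2\Delta+2$ intervals, within each of which consecutive values of $\epsilon$ sum to $1$. In such an interval, $\epsilon_s$ takes the same integer value at all even $s$. If there are $h$ such $s$, then $D_0$ changes by at least $h/2$ in absolute value, and so $h\leq4\Delta$. Thus $j\leq4\Delta(2\Delta+2)$, which gives $F(j+2)\geq7j+\Omega(\sqrt j)$.

\smallskip
{\it Upper bound.} Divide the ranks below $j$ into consecutive stretches of length $\lceil\sqrt j\rceil$, the last possibly shorter. Select the blocks of family $0$ in the first stretch, those of family $1$ in the second, and so on alternately. Where two stretches meet, select one more block if needed, so that $M_{s-1}$ or $M_s$ is selected for each $1\leq s<2j$. Note that $M_0$ is selected.

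For an unselected block of rank less than $j$, we request points at $\mathtt{B}$, $\mathtt{C}$, and $\mathtt{D}$. For a selected block, we request points at $\mathtt{B}$, the first $\mathtt{Q}$, the second $\mathtt{P}$, and $\mathtt{D}$. Each request may be served in any copy of the block. The resulting points hit all private links of $M_s$, and the shared link $\mathtt{P}g_s\mathtt{Q}$, for every $s<2j$.

Uniformly for $T\leq j$, each family has $7T/2+O(\sqrt j)$ requests of rank less than $T$. It has $7T/2+O(1)$ words $W_m$ of rank less than $T$. List the requests of a family in order of rank, and serve the $l$-th one in the $(l+l_0)$-th word $W_m$ of that family. For a suitable $l_0=O(\sqrt j)$, this word has larger rank than the request, and so contains the block. Then add a point to each $W_m$ of rank less than $j$ that has none. There are $O(\sqrt j)$ of these, so we have used $7j+O(\sqrt j)$ points.

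Finally, choose $T$ so large that $Z^0_T$, $Z^1_T$, and all the runs of zeros between markers in $M_{2T}$ and $M_{2T+1}$ have length at least $8^j$. Add the following $O(1)$ points:
\begin{itemize}
\item[(i)] the positions $0,\ldots,8$;
\item[(ii)] the two letters at each of $14$ consecutive junctions between words $W_m$ and $W_{m+1}$ of rank at least $T$;
\item[(iii)] all markers in one copy of $M_{2T}$ and one copy of $M_{2T+1}$, and the first zero of a run of at least $8^j$ zeros.
\end{itemize}

Let $u$ be a factor of length less than $8^j$, and take an occurrence of it. If the occurrence meets $[0..8]$ or contains a whole $W_m$, then $u$ is hit. Otherwise, suppose that it contains $\#$ or a nonzero digit. Then $u$ lies in a word $Z^i_t\,\#\,r\,Z^{1-i}_{t'}$ and meets $\#r$. The pair $(i,r)$ depends only on the index of the junction modulo $14$, and each $Z^i_t$ is both a prefix and a suffix of $Z^i_{t+1}$. So $u$ is hit by (ii).

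In the remaining case $u$ is a factor of some $Z^i_t$. If $u$ consists of zeros, then it is hit by (iii). Otherwise, taking the least $Z^i_{t+1}$ containing $u$, we see that $u$ has an occurrence in $Z^i_tM_sZ^i_t$ that meets $M_s$, where $s=2t+i$. There are three possibilities.
\begin{itemize}
\item The occurrence contains a private link of $M_s$. Then $s<2j$, and a requested point lies on this link in some copy of $M_s$. That copy is the middle of a copy of $Z^i_{t+1}$, so $u$ is hit.
\item It contains a shared link of $M_s$, but no private one. Then $u$ is a factor of $g_{s'}\mathtt{P}g_{s'}\mathtt{Q}g_{s'}$ containing both markers, for some $s'<2j$. The point hitting this link hits $u$.
\item It contains exactly one marker of $M_s$. On each side of this marker, $u$ consists of zeros, or of a suffix or prefix of $Z^i_t$. So $u$ also occurs at the corresponding marker of $M_{2T+i}$, and is hit by (iii).
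\end{itemize}
Hence $F(j)\leq7j+O(\sqrt j)$.
\end{proof}

\begin{corollary}
The function $\gamma_{\bf e}$ is not $k$-regular for any $k\geq2$.
\end{corollary}

\begin{proof}
If it were, then $(\gamma_{\bf e}(k^j))_{j\geq0}$ would satisfy a linear recurrence with constant coefficients \cite{AS}. So would $\gamma_{\bf e}(k^j)-7j\log_8k$, which is $\Theta(\sqrt j)$. But a linear recurrence sequence that is $o(j)$ is bounded.
\end{proof}

\section{A remaining question}

For general morphic sequences, Theorem~\ref{thm:morphic} gives the order of $\gamma_\bx(n)$ but not a leading constant. Our proof of Theorem~\ref{thm:auto} uses an automaton that tests equality of factors, and we have no such automaton for an arbitrary morphic sequence. We do not know whether $\gamma_\bx(n)/\lambda(n)$ always converges.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, {\it Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

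\bibitem{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux, and R. Villemaire, Logic and $p$-recognizable sets of integers, {\it Bull. Belg. Math. Soc.} {\bf 1} (1994), 191--238.

\bibitem{CGRRSS} J. Cassaigne, F. Gheeraert, A. Restivo, G. Romana, M. Sciortino, and M. Stipulanti, New string attractor-based complexities for infinite words, {\it J. Combin. Theory Ser. A} {\bf 208} (2024), 105936.

\bibitem{CI} S. Constantinescu and L. Ilie, The Lempel--Ziv complexity of fixed points of morphisms, {\it SIAM J. Discrete Math.} {\bf 21} (2007), 466--481.

\bibitem{DurandP} F. Durand, Decidability of the HD0L ultimate periodicity problem, {\it RAIRO Theor. Inform. Appl.} {\bf 47} (2013), 201--214.

\bibitem{DurandU} F. Durand, Decidability of uniform recurrence of morphic sequences, {\it Internat. J. Found. Comput. Sci.} {\bf 24} (2013), 123--146.

\bibitem{DHS} F. Durand, B. Host, and C. Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, {\it Ergodic Theory Dynam. Systems} {\bf 19} (1999), 953--993.

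\bibitem{FMP} S. Faro, F. P. Marino, and A. Pavone, Smallest string attractors and minimal coverage certificates of Thue--Morse words, arXiv:2610.10950, 2026.

\bibitem{KP} D. Kempa and N. Prezza, At the roots of dictionary compression: string attractors, in {\it Proc. STOC 2018}, pp.~827--840.

\bibitem{Pansiot} J.-J. Pansiot, Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es, in {\it Proc. ICALP 1984}, Lecture Notes in Comput. Sci., Vol.~172, pp.~380--389.

\bibitem{PL} J. Pape-Lange, On extensions of maximal repeats in compressed strings, arXiv:2002.06265, 2020.

\bibitem{RRS} A. Restivo, G. Romana, and M. Sciortino, String attractors and infinite words, arXiv:2206.00376, 2022.

\bibitem{SaSo} A. Salomaa and M. Soittola, {\it Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

\bibitem{SS} L. Schaeffer and J. Shallit, String attractors for automatic sequences, arXiv:2012.06840, 2020.

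\end{thebibliography}

\end{document}
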